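\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\cM}{\mathcal M}
\newcommand{\bM}{\mathbf M}
\newcommand{\bC}{\mathbf C}
\newcommand{\nice}{\mathrm{nice}}
\newcommand{\dgr}{\mathrm d_{\mathrm{gr}}}

\title{A short proof of the scaling limit\\ of quadrangulations with no pendant vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beltran and Le Gall showed that uniform quadrangulations with $n$ faces and no pendant vertices converge, after rescaling, to the Brownian map. We deduce their theorem, with its explicit constant, from the convergence of unconstrained quadrangulations. The argument consists mostly of counting, and uses neither labeled trees nor the Brownian snake.
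\end{abstract}

\section{Introduction}

The Brownian map is the scaling limit of many families of random planar maps, and forbidding a local configuration is expected to affect only the scaling constant. Beltran and Le Gall \cite{BLG} confirmed this for quadrangulations in which vertices of degree $1$ are forbidden. The purpose of this article is to give a short proof of their result.

By a map we mean a finite connected multigraph drawn on the sphere without crossings, up to orientation-preserving homeomorphism. The degree of a vertex or of a face is its number of corners, and a quadrangulation is a map whose faces all have degree $4$. A map is rooted by distinguishing an oriented edge. The tail of this edge is the root vertex, and the corner of that vertex immediately to the left of the edge is the root corner. A rooted map has no nontrivial automorphism.

Let $\KK$ be the space of isometry classes of compact metric spaces, with the Gromov--Hausdorff distance $d_{GH}$. Write $V(\cdot)$ for the vertex set and $\dgr$ for the graph distance. Le Gall \cite{LG} and Miermont \cite{Mi} proved that, if $\mathbf Q_N$ is uniform among all rooted quadrangulations with $N$ faces, then
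\begin{equation}\label{LGM}
\Bigl(V(\mathbf Q_N),\bigl(\tfrac98\bigr)^{1/4}N^{-1/4}\dgr\Bigr)
\xrightarrow[N\to\infty]{(\mathrm d)}(\mathbf m_\infty,D^*)
\end{equation}
in $(\KK,d_{GH})$, where $(\mathbf m_\infty,D^*)$ is the Brownian map. We need no other information about this space.

Following \cite{BLG}, call a quadrangulation \emph{nice} if none of its vertices has degree $1$. Only an exponentially small proportion of quadrangulations are nice.

\begin{theorem}[Beltran and Le Gall]\label{main}
For $n\ge2$, let $\mathbf q_n$ be uniform among all rooted nice quadrangulations with $n$ faces. Then, in $(\KK,d_{GH})$,
\[
\Bigl(V(\mathbf q_n),\bigl(\tfrac34\bigr)^{3/8}n^{-1/4}\dgr\Bigr)
\xrightarrow[n\to\infty]{(\mathrm d)}(\mathbf m_\infty,D^*).
\]
\end{theorem}

Our proof rests on two observations. First, removing pendant vertices from $\mathbf Q_N$ until none is left hardly changes the metric space, and produces a uniform nice quadrangulation of random size, the core. This size is $N/\sqrt3$ up to Gaussian fluctuations, which explains the constant:
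\begin{equation}\label{const}
c:=\bigl(\tfrac34\bigr)^{3/8}=\bigl(\tfrac98\bigr)^{1/4}(\sqrt3)^{-1/4}.
\end{equation}
Second, the size of a nice quadrangulation can be adjusted by duplicating vertices of degree $2$, again with almost no effect on the metric space. This lets us pass from a random size to a fixed one.

The proof in \cite{BLG}, which is the only one we know of, also depends on \cite{LG}, from which it takes the law of the distance between two random points of the Brownian map. Most of its work goes into an invariance principle for constrained well-labeled trees, built on earlier results about conditioned discrete and Brownian snakes. We bypass this invariance principle and do not recover it.

Cores have been used to transfer scaling limits between other families of maps. Addario-Berry and Wen \cite{ABW} go from a core to the map containing it, starting from the limit theorem for simple quadrangulations \cite{ABA}. In the opposite direction, one has to remove the randomness of the size of the core. Bettinelli, Curien, Fredes and Sep\'ulveda \cite{BCFS} do so for quadrangulations with a simple boundary by comparing large restrictions. Fleurat \cite{Fl} treats irreducible quadrangulations by a Tauberian approach based on a growth procedure.

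The closest work is that of Stufler \cite{St} on non-separable maps. He compares two models through a smaller common core, perturbs the size of the unconstrained model, and uses the fact that the translates of the limiting density span a dense subspace of $L^1(\RR)$. Section~\ref{sec3} uses the same device, which is classical in summability theory (see \cite{Bi}). The simplification here lies in the estimates that feed into it. The cores in \cite{ABW,St} require stable local limit theorems and diameter bounds for large discarded submaps. For our core, the de Moivre--Laplace theorem suffices, and the discarded pieces are so small that their sizes bound their diameters well enough. Moreover, an elementary inequality for binomial coefficients takes the place of a growth procedure or of a limit theorem for the size of a second core.

In Section~\ref{sec2}, we translate the problem into the language of general maps, define the core, and state two key propositions corresponding to the two observations above. Theorem~\ref{main} is derived from them in Section~\ref{sec3}, and they are proved in Section~\ref{sec4}.

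\section{Maps and quadrangulations}\label{sec2}

\subsection{Tutte's bijection}

Write $|M|$ for the number of edges of a map $M$, and $\cM_N$ for the set of rooted maps with $N$ edges. By convention, $\cM_0$ consists of the vertex map, which has one vertex and one corner. We recall two classical facts from \cite{Tu}. The first is that
\begin{equation}\label{tutte}
t_N:=\#\cM_N=\frac{2\cdot3^N}{(N+1)(N+2)}\binom{2N}{N}\sim\frac2{\sqrt\pi}\,12^NN^{-5/2}.
\end{equation}
In particular $t_N\le12^N$, and
\[
T(x):=\sum_{N\ge0}t_Nx^N=\frac{(1-12x)^{3/2}-1+18x}{54x^2}.
\]

The second is a bijection from $\cM_N$, $N\geq 1$, onto the set of rooted quadrangulations with $N$ faces. Place a new vertex in each face of $M$, join it to every corner of that face, and erase the edges of $M$. The new root is the edge leaving the root vertex through the root corner.

The vertices of this quadrangulation are the vertices and the faces of $M$, with their degrees. Its metric space is therefore the space $X(M)$ of all vertices and faces of $M$, with the graph distance in which a vertex and a face are neighbors when they are incident. The quadrangulation is nice exactly when $M$ has no vertex and no face of degree $1$. A map with this property and with at least one edge will be called a \emph{nice map}.

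Let $\cM_n^\nice$ be the set of rooted nice maps with $n$ edges, and let $a_n$ be its cardinality. We have $a_1=0$, and cycles show that $a_n>0$ for $n\ge2$. Let $\bM_N$ and $\bM_n^\nice$ be uniform over $\cM_N$ and $\cM_n^\nice$ respectively. Then \eqref{LGM} is a statement about $X(\bM_N)$, and Theorem~\ref{main} is a statement about $X(\bM_n^\nice)$.

\subsection{Cores and bushes}

Call an edge \emph{removable} if it is incident to a vertex or to a face of degree $1$, that is, if it is a pendant edge or an empty loop. To \emph{prune} a map $M$, delete removable edges one at a time for as long as possible, deleting the pendant vertex along with a pendant edge. The result is a nice map or the vertex map.

A nice submap of $M$ cannot contain a removable edge of $M$, since that edge would also be removable in the submap. So every nice submap survives each step of the pruning. Hence, if $M$ has a nice submap, the result of the pruning is its largest nice submap, whatever the order of the deletions. We call it the \emph{core} of $M$. Otherwise, we say that $M$ has no core. The analogous notion in which only pendant edges are deleted is studied by Noy and Ramos \cite{NR}.

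A \emph{bush} is a rooted map, possibly the vertex map, in which every edge is a loop or a bridge. To \emph{graft} a bush in a corner of a map, draw it inside that corner, with its root vertex at the vertex of the corner, so that the map lies in the root corner of the bush.

The root edge of a nontrivial bush, whether it is a loop or a bridge, separates the remaining edges into two arbitrary bushes: a near one, on the side of the root corner, and a far one. If $b_k$ is the number of bushes with $k$ edges and $B(x)=\sum_k b_kx^k$, we thus have
\begin{equation}\label{bush}
B(x)=1+2xB(x)^2,\qquad b_k=\frac{2^k}{k+1}\binom{2k}{k}\le8^k.
\end{equation}

\begin{lemma}\label{structure}
A rooted map $M$ has no core if and only if it is a bush. It has the nice map $C$ as its core if and only if, apart from its root, it is obtained by grafting a bush in each corner of $C$. In that case, if each of these bushes has at most $L$ edges,
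\[
d_{GH}\bigl(X(M),X(C)\bigr)\le L.
\]
\end{lemma}

\begin{proof}
A nontrivial bush, grafted or not, contains a removable edge. Indeed, its root edge is removable if the far bush is trivial, and otherwise we apply induction to the far bush, which is a smaller grafted bush. Deleting a removable edge from a bush leaves a bush. So bushes can be pruned away entirely, which proves both ``if'' statements.

Conversely, run the pruning backwards. Each step inserts a pendant edge or an empty loop in a corner. Starting from the vertex map, we only produce bushes. Starting from $C$, each step enlarges the bush grafted in one corner of $C$.

Finally, each of these steps adds to $X(\cdot)$ one point with a single neighbor, and changes no other incidence. Hence $X(C)$ embeds isometrically in $X(M)$. The neighbor is a point of $X(C)$ or an earlier point of the same bush, so every point of $X(M)$ is within distance $L$ of $X(C)$.
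\end{proof}

\subsection{Averages over the size}

From now on, fix a $1$-Lipschitz function $F:\KK\to[0,1]$. For a map $M$, set
\[
F_n(M)=F\bigl(cn^{-1/4}\cdot X(M)\bigr),
\]
where $c$ is given by \eqref{const} and $\lambda\cdot X$ is the space $X$ with distances multiplied by $\lambda$. Define
\[
u_n(k)=\EE\bigl[F_n(\bM_k^\nice)\bigr]-\EE\bigl[F(\mathbf m_\infty,D^*)\bigr]
\]
for integers $k\ge2$, and $u_n(k)=0$ for integers $k<2$. Note that the scaling factor depends on $n$ and not on $k$. Finally, set
\[
g_n(s)=u_n\bigl(n+\lfloor s\sqrt n\rfloor\bigr),\qquad s\in\RR,
\]
so that $|g_n|\le1$. Let $\varphi$ be the centered Gaussian density with variance $1/\sqrt3$.

\begin{proposition}\label{average}
For every $\theta\in\RR$,
\[
\lim_{n\to\infty}\int_\RR g_n(s)\,\varphi(s-\theta)\,\mathrm ds=0.
\]
\end{proposition}

\begin{proposition}\label{midpoint}
For every $\delta\in(0,1)$,
\[
\limsup_{n\to\infty}\ \max_{h\in\mathbb Z,\ |h|\le\delta\sqrt n}\
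\Bigl|u_n(n)-\frac{u_n(n-h)+u_n(n+h)}2\Bigr|\le57\,\delta.
\]
\end{proposition}

\section{Proof of the main theorem}\label{sec3}

Bounded Lipschitz functions determine convergence in distribution, so it suffices to prove that $u_n(n)\to0$. We use the Gaussian case of Wiener's Tauberian theorem, whose short proof we recall.

\begin{lemma}\label{wiener}
The functions $\varphi(\cdot-\theta)$, $\theta\in\RR$, span a dense subspace of $L^1(\RR)$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, it is enough to show that a function $g\in L^\infty(\RR)$ orthogonal to all of them is zero. Since $\varphi(s-\theta)$ is a constant multiple of $\varphi(s)e^{\sqrt3\,\theta s}$, the entire function $z\mapsto\int g(s)\varphi(s)e^{zs}\,\mathrm ds$ vanishes on $\RR$, hence everywhere. So the Fourier transform of $g\varphi$ is zero, and $g=0$ almost everywhere.
\end{proof}

Since $|g_n|\le1$, the functions $\psi$ such that $\int g_n\psi\to0$ form a closed subspace of $L^1(\RR)$. By Proposition~\ref{average} and Lemma~\ref{wiener}, this subspace is all of $L^1(\RR)$. Fix $\delta\in(0,1)$, take $\psi=(2\delta)^{-1}\mathbf 1_{[-\delta,\delta]}$, and put $H=\lfloor\delta\sqrt n\rfloor$. Up to an error $O(n^{-1/2})$, the integral $\int g_n\psi$ equals
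\[
\frac1{2H+1}\sum_{h=-H}^Hu_n(n+h)=\frac1{2H+1}\sum_{h=-H}^H\frac{u_n(n-h)+u_n(n+h)}2 .
\]
This quantity therefore tends to $0$, and Proposition~\ref{midpoint} gives $\limsup_n|u_n(n)|\le57\delta$. Letting $\delta\to0$ proves Theorem~\ref{main}.\qed

\section{Pruning and subdividing edges}\label{sec4}

We first compute the law of the core of $\bM_N$ and deduce the asymptotic number of nice maps. We then prove the two propositions.

\subsection{The law of the core}

By \eqref{bush}, $B(x)$ is the Catalan series evaluated at $2x$. The standard expansions of its powers \cite[Section~5.4]{GKP} read, for $r\ge1$,
\begin{equation}\label{powers}
[x^k]\,B(x)^r=\frac{2^k\,r}{2k+r}\binom{2k+r}{k},\qquad
[x^k]\,\frac{B(x)^r}{\sqrt{1-8x}}=2^k\binom{2k+r}{k}.
\end{equation}
When $\bM_N$ has a core, we root that core at a uniformly chosen oriented edge and denote the result by $\bC_N$.

\begin{lemma}\label{core}
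\textup{(i)} For $2\le n\le N$ and $C\in\cM_n^\nice$,
\[
\PP(\bC_N=C)=\frac{2^{N-n}}{t_N}\binom{2N}{N-n}.
\]
In particular, given $|\bC_N|=n$, the map $\bC_N$ is uniform over $\cM_n^\nice$.

\textup{(ii)} With probability tending to $1$ as $N\to\infty$, the map $\bM_N$ has a core and
\[
d_{GH}\bigl(X(\bM_N),X(\bC_N)\bigr)\le N^{1/5}.
\]
\end{lemma}

\begin{proof}
(i) Consider the pairs $(M,e)$ where $M\in\cM_N$, $e$ is an oriented edge of the core of $M$, and this core rooted at $e$ is $C$. Each pair is selected with probability $1/(2nt_N)$. By Lemma~\ref{structure}, giving such a pair amounts to giving one bush for each of the $2n$ corners of $C$, with $N-n$ edges in total, and then the root of $M$ among the $2N$ oriented edges. By \eqref{powers}, the number of pairs is
\[
2N\,[x^{N-n}]B(x)^{2n}=2n\cdot2^{N-n}\binom{2N}{N-n}.
\]

(ii) Suppose that the stated property fails for $M\in\cM_N$. By Lemma~\ref{structure}, either $M$ is a bush, or one of the bushes grafted on its core has more than $N^{1/5}$ edges. In both cases there is a $k$ with $N^{1/5}\le k\le N$ such that $M$ is obtained by grafting a bush with $k$ edges in the root corner of an element of $\cM_{N-k}$, and then choosing a new root. By \eqref{tutte} and \eqref{bush}, the probability of failure is at most
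\[
\frac{2N}{t_N}\sum_{k\ge N^{1/5}}8^k\,12^{N-k}=O\Bigl(N^{7/2}(2/3)^{N^{1/5}}\Bigr).\qedhere
\]
\end{proof}

\subsection{The number of nice maps}

Set $\rho=4+2\sqrt3=(1+\sqrt3)^2$.

\begin{lemma}\label{count}
As $n\to\infty$, we have $a_n\sim\dfrac2{\sqrt\pi}\,\rho^n\,(\sqrt3\,n)^{-5/2}$.
\end{lemma}

\begin{proof}
Summing Lemma~\ref{core}(i) over $C$ and adding the bushes, we get
\[
t_N=b_N+\sum_{n=2}^Na_n\,2^{N-n}\binom{2N}{N-n}.
\]
Let $A(y)=\sum_{n\ge2}a_ny^n$. By \eqref{powers}, this identity says that
\[
T(x)=B(x)+\frac{A\bigl(xB(x)^2\bigr)}{\sqrt{1-8x}}.
\]
Change variables near $0$ by $y=xB(x)^2$. By \eqref{bush}, $B(x)=1+2y$, and hence
\[
x=\frac y{(1+2y)^2},\qquad\sqrt{1-8x}=\frac{1-2y}{1+2y},\qquad1-12x=\frac{1-8y+4y^2}{(1+2y)^2}.
\]
Substituting the formula for $T$ gives
\[
54\,y^2A(y)=(1-2y)\Bigl((1-8y+4y^2)^{3/2}-1+12y-30y^2-8y^3\Bigr).
\]
Up to a polynomial, the right-hand side is $(1-\rho y)^{3/2}G(y)$, where
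\[
G(y)=(1-2y)\bigl(1-(4-2\sqrt3)y\bigr)^{3/2}
\]
is analytic in a centered disk of radius larger than $1/\rho$ and nonzero at $1/\rho$. For any such $G$, Darboux's theorem \cite[Chapter~VI]{FS} states that
\[
[y^n]\,(1-\rho y)^{3/2}G(y)\sim\frac3{4\sqrt\pi}\,G(1/\rho)\,\rho^nn^{-5/2}.
\]
Here $\rho^2G(1/\rho)=(\sqrt3-1)(4\sqrt3)^{3/2}\rho^{1/2}=16\cdot3^{3/4}$. Extracting the coefficient of $y^{n+2}$ and dividing by $54$ gives the result.
\end{proof}

\subsection{Proof of the convergence of Gaussian averages}

We now prove Proposition~\ref{average}. Fix $\theta$ and let $N=\lfloor\sqrt3\,(n+\theta\sqrt n)\rfloor$, with $n$ large. By \eqref{const}, $cn^{-1/4}\sim(9/8)^{1/4}N^{-1/4}$, so \eqref{LGM} gives $\EE[F_n(\bM_N)]\to\EE[F(\mathbf m_\infty,D^*)]$.

Set $\pi_N(k)=\PP(|\bC_N|=k)$ for $k\ge2$ and $\pi_N(k)=0$ for $k<2$, and put
\[
\varphi_n(s)=\sqrt n\,\pi_N\bigl(n+\lfloor s\sqrt n\rfloor\bigr).
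\]
Using part (i) of Lemma~\ref{core} for the second equality and part (ii) for the limit, we obtain
\begin{equation}\label{mixture}
\int g_n\varphi_n=\sum_k\pi_N(k)u_n(k)
=\EE\Bigl[\bigl(F_n(\bC_N)-\EE[F(\mathbf m_\infty,D^*)]\bigr)\mathbf 1_{\{\bM_N\text{ has a core}\}}\Bigr]\longrightarrow0.
\end{equation}

Let $p=(3-\sqrt3)/6$, so that $p(1-p)=1/6$ and $(1-p)/p=\rho/2$. For $2\le k\le N$, Lemma~\ref{core}(i) yields
\[
\pi_N(k)=\frac{a_k\,\rho^{-k}}{t_N\,12^{-N}}\times\binom{2N}{N-k}p^{N-k}(1-p)^{N+k}.
\]
Fix $s$ and take $k=n+\lfloor s\sqrt n\rfloor$. Since $N\sim\sqrt3\,k$, the first factor tends to $1$ by \eqref{tutte} and Lemma~\ref{count}. The second is the mass at $N-k$ of the binomial law with parameters $2N$ and $p$. This law has variance $N/3\sim n/\sqrt3$, and its mean $N-N/\sqrt3$ exceeds $N-k$ by $(s-\theta)\sqrt n+O(1)$. The de Moivre--Laplace local limit theorem thus gives $\varphi_n(s)\to\varphi(s-\theta)$.

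Since $\varphi_n\ge0$ and $\int\varphi_n\le1$, this convergence also holds in $L^1(\RR)$ by Scheff\'e's lemma. As $|g_n|\le1$, we may replace $\varphi_n$ by $\varphi(\cdot-\theta)$ in \eqref{mixture}.\qed

\subsection{Proof of the comparison between nearby sizes}

It remains to prove Proposition~\ref{midpoint}. The principle of smoothing a discrete law by resampling many local patterns is familiar from local limit theorems (see, e.g., \cite{PP}). Our patterns are subdivided edges.

In a rooted nice map $M$, call a vertex \emph{plain} if it has degree $2$ and is not the root vertex. Since $M$ is connected and has a vertex that is not plain, its edges are partitioned into \emph{chains}: paths, possibly closed, whose inner vertices are plain and whose endpoints are not. A chain is \emph{long} if it has at least two edges. An edge is \emph{spare} if both its ends are plain, that is, if it is neither the first nor the last edge of its chain.

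Let $S(M)$ be the number of spare edges, and let $R(M)$ be the map obtained by contracting all of them. This shortens every long chain to length $2$ and keeps the root edge.

All inner vertices of a chain are incident to the same faces. Thus $X(M)$ is obtained from $X(R(M))$ by adding copies of some vertices, each copy having the same neighbors as its original. No distance between existing points changes, and so
\begin{equation}\label{twins}
d_{GH}\bigl(X(M),X(R(M))\bigr)\le1.
\end{equation}

A face that runs along a long chain has degree at least $2$. Hence the map stays nice if its long chains are given arbitrary lengths at least $2$. Let $\mu_k$ be the law of $R(\bM_k^\nice)$, and let $R$ be a value of $R(\cdot)$ with $j\ge1$ long chains. The nice maps with $|R|+\ell$ edges that contract to $R$ correspond to the ways of distributing $\ell$ spare edges among these $j$ chains. Therefore
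\begin{equation}\label{fiber}
\mu_{|R|+\ell}(R)=\frac{w(\ell)}{a_{|R|+\ell}},\qquad\text{where }w(\ell)=\binom{\ell+j-1}{\ell},\quad\ell\ge0.
\end{equation}

We need to know that spare edges are plentiful. The next lemma is a one-step version of the insertion argument used in pattern theorems such as Kesten's \cite{Ke}.

\begin{lemma}\label{spare}
For every $\delta>0$, $\ \limsup_{n\to\infty}\PP\bigl(S(\bM_n^\nice)<\delta n\bigr)\le\rho^2\delta$.
\end{lemma}

\begin{proof}
Take $M\in\cM_n^\nice$ with $S(M)<\delta n$, and cut one of its $n$ edges into three by inserting two vertices. If the root edge is cut, its first piece becomes the root. We get a map $M'\in\cM_{n+2}^\nice$ with $S(M')<\delta n+2$, in which the middle piece is a spare edge. From $M'$ and this spare edge, we recover $M$ and the chosen edge. Hence
\[
n\,a_n\,\PP\bigl(S(\bM_n^\nice)<\delta n\bigr)\le(\delta n+2)\,a_{n+2},
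\]
and $a_{n+2}/a_n\to\rho^2$ by Lemma~\ref{count}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{midpoint}]
By symmetry we may assume $0\le h\le\delta\sqrt n$. By Lemma~\ref{count}, if $n$ is large enough, then for all such $h$,
\begin{equation}\label{ratio}
a_n^2\ge(1-\delta)\,a_{n-h}\,a_{n+h}.
\end{equation}
Let $R$ satisfy $\mu_n(R)>0$ and $\ell:=n-|R|\ge\delta n$. Then $R$ has $j\ge1$ long chains, and $h\le\ell$. With the notation of \eqref{fiber},
\[
\frac{w(\ell-h)\,w(\ell+h)}{w(\ell)^2}
=\prod_{i=1}^h\frac{\ell+i+j-1}{\ell-h+i+j-1}\cdot\frac{\ell-h+i}{\ell+i}
\ge\Bigl(1-\frac h\ell\Bigr)^h\ge1-\frac{h^2}\ell\ge1-\delta.
\]
Set $\nu=\frac12(\mu_{n-h}+\mu_{n+h})$. Combining the last bound with \eqref{fiber} and \eqref{ratio}, we find
\[
\nu(R)\ge\sqrt{\mu_{n-h}(R)\,\mu_{n+h}(R)}\ge(1-\delta)\,\mu_n(R).
\]
The maps $R$ with $n-|R|<\delta n$ have total $\mu_n$-mass $\PP(S(\bM_n^\nice)<\delta n)$. Since $\mu_n$ and $\nu$ are probability measures and $0\le F_n\le1$, it follows that
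\[
\Bigl|\int F_n\,\mathrm d\mu_n-\int F_n\,\mathrm d\nu\Bigr|
\le\sum_R\bigl(\mu_n(R)-\nu(R)\bigr)^+
\le\delta+\PP\bigl(S(\bM_n^\nice)<\delta n\bigr).
\]
By \eqref{twins}, $\int F_n\,\mathrm d\mu_k$ is within $cn^{-1/4}$ of $\EE[F_n(\bM_k^\nice)]$ for every $k\geq 2$. Consequently,
\[
\Bigl|u_n(n)-\frac{u_n(n-h)+u_n(n+h)}2\Bigr|\le2cn^{-1/4}+\delta+\PP\bigl(S(\bM_n^\nice)<\delta n\bigr).
\]
The right-hand side does not depend on $h$. By Lemma~\ref{spare}, its upper limit is at most $(1+\rho^2)\delta<57\delta$.
\end{proof}

\end{document}
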